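\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\elim}{elim}

\title{Randomized field membership via minimal polynomials\\ with applications to structural identifiability}
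\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Membership in a subfield of a rational function field can be tested by specializing an ideal at a random point.
Dong, Goodbrake, Harrington, and Pogudin proved that, for $n$ variables and degree $d$, the test is correct with probability at least $p$ when the coordinates of the point are drawn from a range of length $6d^{n+3}/(1-p)$.
We give a short proof of their theorem.
It uses one dimension count and textbook facts about integral elements in place of triangular sets, geometric resolutions, and degrees of varieties.
It also shows that the length $2d^{n+1}/(1-p)$ is enough.
We then give short correctness proofs for slight variants of the other steps of their identifiability algorithm.
\end{abstract}

\section{Introduction}

\subsection{Overview}

The functions of the parameters of an ODE model that can be recovered from input-output data form a subfield of a rational function field.
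Following Ollivier~\cite{Ollivier}, one can assess identifiability by computing generators of this subfield and then testing membership in it.
Membership can be decided by an ideal computation with rational function coefficients~\cite{Ollivier,MQS}, but it is much cheaper to specialize these coefficients at a random point first.
Such a randomized test is also a building block of the recent algorithm of Demin and Pogudin~\cite{DP} for simplifying generators.

Dong, Goodbrake, Harrington, and Pogudin~\cite{DGHP} turned this approach into an algorithm with a guaranteed probability of success.
The guarantee rests on their Theorem~3.3, which bounds the error of the randomized test and is our main subject.
Their other main results, Theorems~3.1, 3.2, and~3.4, say that particular algorithms meet their specifications.

This paper makes two contributions.
\begin{enumerate}
\item \textbf{Field membership.} We give \emph{an elementary proof} of \cite[Theorem~3.3]{DGHP} under the same hypotheses, with a sampling range that is smaller by a factor of $3d^2$.
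\item \textbf{Identifiability.} We give \emph{short proofs for the remaining steps}, after small changes to the algorithms.
\end{enumerate}
No statement proved in~\cite{DGHP} is assumed.

\subsection{Field membership}

For polynomials, the test declares that $f\in\C(f_1,\ldots,f_N)$ when $f-f(\ba)$ lies in the ideal generated by the $f_i-f_i(\ba)$.
At special points $\ba$ it can err in either direction.

\begin{example}
The field $\C(X^2,X^3-X)$ contains $X$.
At $a=1$ the ideal is $\langle X^2-1\rangle$, and the test rejects $X$.
Here the two conjugates $\pm(X^3-X)$ over $\C(X^2)$ have collided.

The field $\C(X_1,X_1X_2^2+X_2)$ does not contain $X_2$.
If $a_1=0$, the ideal is $\langle X_1,X_2-a_2\rangle$, and the test accepts $X_2$.
Here the conjugate $-X_2-1/X_1$ of $X_2$ has become infinite.
\end{example}

We show that it suffices to exclude these two accidents.
The derivative of one minimal polynomial detects the collisions that matter.
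The leading coefficient of one minimal polynomial keeps all relevant conjugates finite.
Both polynomials have degree at most $d^n$ by a dimension count.

The proof in~\cite[Section~5.2]{DGHP} is the only earlier one we know.
It uses degree bounds for triangular sets~\cite{DS}, geometric resolutions~\cite{GLS}, the B\'ezout inequality~\cite{Heintz}, two effective lemmas on projections of varieties~\cite{HOPY}, and semicontinuity of fiber dimension.
None of these is needed below.
The main saving comes when $f$ is outside the field.
The earlier proof finds a second point on a projected variety and must then show that it lifts.
We obtain the required point directly, by specializing a conjugate of the generic point.

The ingredients have earlier sources.
Lemma~\ref{lem:degree} is Perron's bound~\cite{Perron} for functions with a common denominator, proved by the standard comparison of Hilbert functions.
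Perron's bound was used to control exceptional fibers in~\cite{GSS,GVJZ}.
Lemma~\ref{lem:integral} is an algebraic counterpart of Jelonek's description of the set over which a polynomial map is not proper~\cite{Jelonek}.
Formula~\eqref{eq:lagrange} is the classical interpolation formula behind Kronecker's parametrization (see~\cite{GLS}).
Roots of a specialized annihilating polynomial are lifted by extending homomorphisms in, for example,~\cite{BSTW}.
A product of a leading coefficient and a derivative already appears in~\cite[Proposition~5.2]{DGHP}.
Our contribution is to combine these tools so that they give the whole theorem.

\subsection{Identifiability}\label{sec:changes}

The algorithms of Section~\ref{sec:ident} are those of~\cite{DGHP} with the following changes.
\begin{enumerate}
\item The relevant factor of a resultant is selected by exact substitution rather than by sampling.
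The correctness proof applies to any method that finds an irreducible factor in the ideal.
\item The computation of the field of definition stops when one polynomial has no repeated root.
This replaces a randomized primality test whose analysis needs a quantitative Hilbert irreducibility theorem.
\item The final algorithm does not exit early on a non-identifiable function.
\end{enumerate}
Thus we obtain the conclusions of \cite[Theorems~3.1, 3.2, and~3.4]{DGHP} for these variants.
We do not reanalyze the replaced subroutines, and we make no claim about running times.
The resultant and reduction arguments in Section~\ref{sec:ident} are condensed from~\cite[Section~4]{DGHP}.

\subsection{Structure of the paper}

We recall background in Section~\ref{sec:prelim} and state the results in Section~\ref{sec:main}.
Section~\ref{sec:proof} is the entire proof of the main theorem and needs only the facts in Section~\ref{sec:algebra}.
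Section~\ref{sec:ident} treats identifiability.

\section{Preliminaries}\label{sec:prelim}

\subsection{Commutative algebra}\label{sec:algebra}

Besides Gauss's lemma and basic field theory, we use the following facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:integral} The elements of a field that are integral over a subring $A$ form a ring.
Suppose that $A$ is a localization of a polynomial ring over a field.
Then $A$ is integrally closed, and an algebraic element is integral over $A$ if and only if its monic minimal polynomial has coefficients in $A$ \cite[Ch.~VII, \S1]{Lang}.
\item\label{F:extend} A homomorphism from a ring to an algebraically closed field extends to every integral extension of the ring \cite[Ch.~VII, Proposition~3.1]{Lang}.
\item\label{F:primitive} In characteristic zero, a finite extension $F_0(r_1,\ldots,r_N)$ of a field $F_0$ is generated by one $\Q$-linear combination of the $r_i$ \cite[Ch.~V, proof of Theorem~4.6]{Lang}.
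\item\label{F:SZ} For a finite set $S\subset\C$, a nonzero polynomial $D$ in $n$ variables vanishes at a uniformly random point of $S^n$ with probability at most $\deg D/|S|$ \cite[Proposition~98]{Zippel}.
\end{enumerate}

\subsection{Differential algebra and structural identifiability}

Let $k$ be a field of constants of characteristic zero.
We write $\bx^{(\infty)}$ for the variables $\bx$ together with all their derivatives.
Let $P\subset k[\bx^{(\infty)}]$ be a prime ideal closed under differentiation.

\begin{definition}[Profile and projections~\cite{DGHP}]
A tuple $(h_i)$ with entries in $\mathbb{Z}_{\geqslant0}\cup\{\infty\}$ is a \emph{parametric profile} of $P$ if the \emph{base variables} $\bb=\{x_i^{(j)}\mid j<h_i\}$ form a transcendence basis modulo $P$.
For $h_i<\infty$, put $w_i=x_i^{(h_i)}$.
By Gauss's lemma, $P\cap k[\bb,w_i]$ is generated by an irreducible polynomial $p_i$, called a \emph{projection}.
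\end{definition}

The polynomial $S_i=\partial p_i/\partial w_i$ is not in $P$, and for $j\geqslant1$ we have
\begin{equation}\label{eq:prolong}
p_i^{(j)}=S_iw_i^{(j)}+\bigl(\text{a polynomial in }\bb,\bw,\ldots,\bw^{(j-1)}\bigr).
\end{equation}

\begin{definition}[Field of definition]
The ideal $P$ is \emph{defined over} a subfield $E\subset k$ if it is generated by polynomials over $E$.
The smallest such $E$ is its \emph{field of definition}.
\end{definition}

Given a basis $(\xi_\alpha)$ of $k$ over $E$, each polynomial can be written uniquely as $q=\sum\xi_\alpha q_\alpha$ with \emph{components} $q_\alpha$ over $E$.
The ideal $P$ is defined over $E$ exactly when it contains the components of all its elements.

A \emph{model} $\Sigma$ is a system $\bx'=\mathbf{f}(\bx,\bm\mu,\bu)$, $\by=\mathbf{g}(\bx,\bm\mu,\bu)$ with rational right-hand sides, states $\bx$, outputs $\by$, inputs $\bu$, and constant parameters $\bm\mu$.
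Substituting these equations and their derivatives gives a homomorphism
\[
\C(\bm\mu)[\bx^{(\infty)},\by^{(\infty)},\bu^{(\infty)}]\to\C(\bm\mu,\bx,\bu^{(\infty)}).
\]
Its kernel $I_\Sigma$ is a prime differential ideal, and membership in it is decided by carrying out the substitution.
The \emph{input-output ideal} is $P_\Sigma=I_\Sigma\cap\C(\bm\mu)[\by^{(\infty)},\bu^{(\infty)}]$.
For a model over $\Q$, both ideals arise from ideals over $\Q(\bm\mu)$ by extending scalars, so we may compute over $k=\Q(\bm\mu)$.

\begin{definition}[Identifiability]
A function $\theta\in\C(\bm\mu)$ is \emph{globally} (respectively, \emph{locally}) \emph{single-experiment (SE) identifiable} if it lies in (respectively, is algebraic over) the field generated over $\C$ by the images of $\by^{(\infty)},\bu^{(\infty)}$.
It is globally or locally \emph{multi-experiment (ME) identifiable} if it has the corresponding property in some \emph{replica} of $\Sigma$, that is, in a system of finitely many copies of $\Sigma$ sharing only $\bm\mu$.
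\end{definition}

As in~\cite{DGHP}, the application to identifiability relies on two earlier results.
\begin{enumerate}[label=(I\arabic*)]
\item\label{I:field} The globally ME-identifiable functions form the field generated over $\C$ by the field of definition of $P_\Sigma$ \cite[Theorem~21]{allident}.
\item\label{I:local} For a model and a function over $\Q$, a Monte Carlo algorithm decides local ME-identifiability with any prescribed positive error probability \cite{numexp,Sedoglavic}.
\end{enumerate}

\section{Main theoretical results}\label{sec:main}

\subsection{Testing field membership}

\begin{theorem}[One specialization $\implies$ Field membership]\label{thm:main}
Let $f,f_1,\ldots,f_N$, and $g\neq0$ be complex polynomials in $\bX=(X_1,\ldots,X_n)$.
Put
\begin{align*}
d&=\max(\deg g+1,\deg f,\deg f_1,\ldots,\deg f_N),\\
F&=\C(f_1/g,\ldots,f_N/g),\\
I_\ba&=\langle g(\ba)f_i-f_i(\ba)g\mid 1\leqslant i\leqslant N\rangle\colon g^\infty\subset\C[\bX]\qquad(\ba\in\C^n).
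\end{align*}
There is a nonzero $D\in\C[\bX]$ with $\deg D<2d^{n+1}$ such that, whenever $D(\ba)\neq0$,
\begin{equation}\label{eq:test}
f/g\in F\iff g(\ba)f-f(\ba)g\in I_\ba.
\end{equation}
Consequently, if $0<p<1$, $M\geqslant 2d^{n+1}/(1-p)$, and $a_1,\ldots,a_n$ are independent uniformly random integers in $[0,M]$, then~\eqref{eq:test} holds with probability at least $p$.
\end{theorem}

Taking $M=6d^{n+3}/(1-p)$ gives both assertions of \cite[Theorem~3.3]{DGHP}.

\subsection{Assessing identifiability}

\begin{theorem}[Model $\implies$ Identifiability]\label{thm:ident}
Given a model $\Sigma$ over $\Q$, a function $\theta\in\Q(\bm\mu)$, and $0<\varepsilon<1$, Algorithm~\ref{alg:main} terminates and computes
\begin{enumerate}
\item a parametric profile of $P_\Sigma$ and its projections;
\item generators of the field of globally ME-identifiable functions;
\item whether $\theta$ is globally, only locally, or not ME-identifiable, with error probability at most $\varepsilon$;
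\item a flag that is true only if SE- and ME-identifiability coincide for $\Sigma$.
\end{enumerate}
\end{theorem}

\section{Field membership via minimal polynomials}\label{sec:proof}

\subsection{Degrees and leading coefficients}

\begin{notation}
Put $K=\C(\bX)$, $B=\C[\bX,1/g]$, $r=f/g$, $r_i=f_i/g$, and
\[
V_m=\{G/g^m\mid G\in\C[\bX],\ \deg G\leqslant dm\},\qquad V=V_1.
\]
Since $\deg g<d$, the vector space $V$ contains $1$, $1/g$, $r$, all $r_i$, and all $X_j$.
Hence $V$ generates the algebra $B$, and a polynomial of degree at most $m$ in elements of $V$ lies in $V_m$.

Go through the list $r_1,\ldots,r_N,r,X_1,\ldots,X_n$ and keep each element that is transcendental over the field generated over $\C$ by its predecessors.
This gives a transcendence basis $\bt=(t_1,\ldots,t_n)$ of $K$ inside $V$.
An initial segment $t_1,\ldots,t_\ell$, possibly empty, consists of some of the $r_i$ and is a transcendence basis of $F$.
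The remaining $t_j$ are algebraically independent over $F$.
If $r$ is transcendental over $F$, then $t_{\ell+1}=r$.

For $v\in V$, Gauss's lemma shows that the polynomial relations among $\bt,v$ are the multiples of one irreducible $q_v\in\C[T_1,\ldots,T_n,Z]$.
Define
\[
c_v=\text{the leading coefficient of }q_v(\bt,Z)\text{ in }Z,\qquad
e_v=\frac{\partial q_v}{\partial Z}(\bt,v).
\]
Then $c_v\in\C[\bt]$, and $q_v(\bt,Z)/c_v$ is the minimal polynomial of $v$ over $\C(\bt)$.
In particular, $e_v\neq0$.
\end{notation}

\begin{lemma}[Perron's bound]\label{lem:degree}
For every $v\in V$, we have $\deg q_v\leqslant d^n$.
Hence $c_v$ and $e_v$ are polynomials of degree at most $d^n-1$ in $\bt$ and in $(\bt,v)$, respectively.
\end{lemma}

\begin{proof}
Let $\delta=\deg q_v$ and $m\geqslant\delta$.
Substituting $(\bt,v)$ maps the polynomials of degree at most $m$ in $n+1$ variables linearly to $V_m$.
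The kernel consists of the multiples of $q_v$, so
\[
\binom{m+n+1}{n+1}-\binom{m-\delta+n+1}{n+1}\leqslant\dim V_m=\binom{dm+n}{n}.
\]
The two sides are polynomials in $m$ with leading terms $\delta m^n/n!$ and $d^nm^n/n!$.
Let $m\to\infty$.
\end{proof}

\begin{lemma}[One leading coefficient suffices]\label{lem:integral}
There is $z\in V$ such that $c_v$ divides a power of $c:=c_z$ in $\C[\bt]$ for every $v\in V$.
Hence every element of $B$ is integral over $\C[\bt,1/c]$.
\end{lemma}

\begin{proof}
Let $\rho\in\C[\bt]$ be irreducible.
It cannot divide all the coefficients of $q_v(\bt,Z)$.
By~\ref{F:integral}, $v$ is therefore integral over the localization $\C[\bt]_{\langle\rho\rangle}$ if and only if $\rho\nmid c_v$.
It follows that $V(\rho)=\{v\in V\mid\rho\nmid c_v\}$ is a subspace of $V$.

If $V(\rho)$ is proper, then $\rho$ divides $c_v$ for some $v$ in a fixed finite basis of $V$.
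So only finitely many of these subspaces are proper, and we can choose $z\in V$ outside all the proper ones.
If $\rho$ divides any $c_v$, then $V(\rho)$ is proper, and so $\rho\mid c_z$.
This proves the first claim.
The second follows because $V$ generates $B$.
\end{proof}

\subsection{Specializing at a point}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $g(\ba)\neq0$, let $J_\ba$ be the ideal of $B$ generated by the $r_i-r_i(\ba)$.
Then $I_\ba=J_\ba\cap\C[\bX]$, so~\eqref{eq:test} says
\begin{equation}\label{eq:local}
r\in F\iff r-r(\ba)\in J_\ba.
\end{equation}
We will find a nonzero $H\in V_{2d^n-2}$ such that~\eqref{eq:local} holds whenever $g(\ba)\neq0$ and $H(\ba)\neq0$.
Then $D=g\cdot(g^{2d^n-2}H)$ has the required properties.
The probability bound follows from~\ref{F:SZ}, because $[0,M]$ contains more than $M$ integers.

\medskip
\emph{Case 1: $r\in F$.}
Put $F_0=\C(t_1,\ldots,t_\ell)$ and $R=\C[r_1,\ldots,r_N]$.
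By~\ref{F:primitive}, $F=F_0(s)$ for a linear combination $s\in V$ of the $r_i$.
Take $H=c\,e_s$, which lies in $V_{2d^n-2}$ by Lemma~\ref{lem:degree}.

Since $r$ and $s$ are algebraic over $F_0$, the polynomials $q_r$ and $q_s$ involve only $T_1,\ldots,T_\ell,Z$.
Thus $c_r,c_s,e_s\in R$, and $r,s$ are integral over $A=\C[t_1,\ldots,t_\ell,1/(c_rc_s)]\subset F_0$.
Let $\sigma_1=\mathrm{id},\sigma_2,\ldots$ be the $F_0$-embeddings of $F$ into $\overline{F_0}$, and consider
\begin{equation}\label{eq:lagrange}
W(Z)=\sum_i\sigma_i(r)\prod_{j\neq i}\bigl(Z-\sigma_j(s)\bigr).
\end{equation}
Its coefficients are Galois invariant and integral over $A$, so they lie in $A$ by~\ref{F:integral}.
At $Z=s$ only the first summand survives, which gives $c_sW(s)=e_sr$.
Hence, for large $m$, the element $u=(c_rc_s)^me_s$ satisfies $u\in R$ and $ur\in R$.

Suppose that $g(\ba)\neq0$ and $H(\ba)\neq0$.
Then $u(\ba)\neq0$ by Lemma~\ref{lem:integral}.
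Every element of $R$ is congruent modulo $J_\ba$ to its value at $\ba$, so
\[
u(\ba)\,r\equiv ur\equiv u(\ba)\,r(\ba)\pmod{J_\ba}.
\]
Therefore $r-r(\ba)\in J_\ba$.

\medskip
\emph{Case 2: $r\notin F$.}
Choose an $F$-embedding $\sigma\colon K\to\overline K$ that moves $r$, as follows.
\begin{itemize}
\item If $r$ is algebraic over $F$, it is not in the purely transcendental extension $F(\bt)$ of $F$.
Let $\sigma$ fix $F(\bt)$ and send $r$ to a different conjugate.
\item Otherwise $r=t_{\ell+1}$.
Let $\sigma$ extend the $F$-automorphism of $F(\bt)$ that sends $r$ to $r+1$ and fixes the other $t_j$.
\end{itemize}
Either way, $\sigma$ restricts to a degree-preserving automorphism of $\C[\bt]$.
Take $H=\sigma(c)\,e_r$, which lies in $V_{2d^n-2}$ by Lemma~\ref{lem:degree}.

Suppose that $g(\ba)\neq0$ and $H(\ba)\neq0$.
Evaluation at $\ba$ is then defined on $B_1=B[1/\sigma(c)]$.
By Lemma~\ref{lem:integral}, the elements of $\sigma(B)$ are integral over $\C[\bt,1/\sigma(c)]\subset B_1$.
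By~\ref{F:extend}, the evaluation extends to a homomorphism $\pi\colon B_1[\sigma(B)]\to\C$.
Since $\sigma$ fixes every $r_i$, the homomorphism $\psi=\pi\circ\sigma\colon B\to\C$ vanishes on $J_\ba$.
To conclude that $r-r(\ba)\notin J_\ba$, it remains to check that $\psi(r)\neq r(\ba)$.

If $r$ is transcendental over $F$, then $\psi(r)=r(\ba)+1$.
If $r$ is algebraic over $F$, write $q_r(\bt,Z)=(Z-r)U(Z)$ with $U\in B[Z]$.
Then $U(r)=e_r$ and $U(\sigma(r))=0$.
Applying $\pi$ to the coefficients of $U$ gives a polynomial that takes the value $e_r(\ba)\neq0$ at $r(\ba)$ and the value $0$ at $\psi(r)$.
So these two numbers differ.
\end{proof}

\begin{remark}
The proof works over any field of characteristic zero if $\pi$ is allowed to take values in its algebraic closure.
\end{remark}

\section{Assessing structural identifiability}\label{sec:ident}

\subsection{Computing the projections}

Index the variables of $\Sigma$ with the states first.
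Suppose that $q_1,q_2\in I_\Sigma$ and that at least one of them involves a variable $w$.
Then $\Res_w(q_1,q_2)\in I_\Sigma$.
If this resultant is nonzero, it has an irreducible factor in $I_\Sigma$, and $\elim_w(q_1,q_2)$ denotes any such factor.

\begin{algo}[Projections]\label{alg:proj}
Start with the base variables $\bx,\bu^{(\infty)}$.
The projections are the equations of $\Sigma$, each put in lowest terms and cleared of its denominator.
While the projection $p_i$ of some output involves a state $x_j$, do the following.
\begin{enumerate}[label=\textbf{(Step~\arabic*)},leftmargin=*]
\item Put $q:=p_i'$.
For each $l\neq i$ with $h_l<\infty$, replace $q$ by $\elim_{w_l}(q,p_l)$.
\item Put $\tilde p_j:=p_i$, $\tilde p_i:=\elim_{x_j}(p_i,q)$, and $\tilde p_l:=\elim_{x_j}(p_i,p_l)$ for the other $l$ with $h_l<\infty$.
Take these as the new projections, and replace the base variable $x_j$ by $w_i$.
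\end{enumerate}
Return the profile of the outputs and inputs, and the projections of the outputs.
\end{algo}

\begin{proposition}\label{prop:proj}
Algorithm~\ref{alg:proj} terminates and returns a parametric profile of $P_\Sigma$ with its projections.
\end{proposition}

\begin{proof}
Consider one iteration.
Every relation among $\bb,w_i$ is a multiple of $p_i$ and so involves $x_j$.
Hence exchanging $x_j$ for $w_i$ gives a transcendence basis again.

Put $v=w_i'$.
We claim that throughout Step~1 the leading coefficient $\lc_v q$ lies in $k[\bb,w_i]\setminus I_\Sigma$.
Initially it is $S_i$, by~\eqref{eq:prolong}.
With $\beta$ running over the roots of $p_l$ in $\overline{k(\bb)}$, we have
\[
\Res_{w_l}(q,p_l)=\pm(\lc_{w_l}p_l)^{\deg_{w_l}q}\prod_\beta q|_{w_l=\beta}.
\]
So the resultant is nonzero, and its leading coefficient in $v$ is, up to sign, a product of powers of $\lc_{w_l}p_l$ and $\lc_vq$.
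This product and all its divisors lie in $k[\bb,w_i]\setminus I_\Sigma$, which proves the claim.

Since $q\in I_\Sigma$, the claim forces $q$ to involve $v$.
After Step~1, $q$ is irreducible and lies in $k[\bb,w_i,v]$.
Each resultant in Step~2 thus pairs $p_i$ with an irreducible polynomial involving a variable absent from $p_i$, so it is nonzero.
Each new polynomial is an irreducible element of $I_\Sigma$ in the required variables, so it is the required projection.

Every iteration removes a state from $\bb$, so the loop ends.
At that point the output projections involve no states.
Together with their derivatives, they show that $\by^{(\infty)}$ is algebraic over the base variables coming from outputs and inputs.
These variables therefore form a transcendence basis modulo $P_\Sigma$, with the stated projections.
\end{proof}

\subsection{Computing the field of definition}

Let $p_1,\ldots,p_m$ be the projections of $P=P_\Sigma$, and let $\bb$ now denote the base variables of $P$.

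\begin{algo}[Field of definition]\label{alg:field}
\leavevmode
\begin{enumerate}[label=\textbf{(Step~\arabic*)},leftmargin=*]
\item For $\nu=1,2,\ldots$, put $w_0=\sum_{i=1}^m\nu^{i-1}w_i$.
Eliminate $w_1,\ldots,w_m$ from $Z-w_0$ by successive resultants with $p_1,\ldots,p_m$, obtaining $\chi\in k[\bb][Z]$.
Stop when $\chi$ has no repeated root.
\item Find an irreducible factor $\phi$ of $\chi$ with $\phi(w_0)\in P$, and put $p_0=\phi(w_0)$.
Return $p_0,\ldots,p_m$, each scaled to have a coefficient equal to $1$.
\end{enumerate}
\end{algo}

\begin{proposition}\label{prop:field}
Algorithm~\ref{alg:field} terminates, and the coefficients of $p_0,\ldots,p_m$ generate the field of definition of $P$.
\end{proposition}

\begin{proof}
Up to a nonzero factor in $k[\bb]$, we have $\chi=\prod_\beta(Z-w_0(\beta))$, where $\beta$ runs over the common zeros of $p_1,\ldots,p_m$ over $\overline{k(\bb)}$.
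For distinct zeros $\beta,\gamma$, the difference $w_0(\beta)-w_0(\gamma)$ is a nonzero polynomial in $\nu$.
So Step~1 ends.
The factor $\phi$ exists because $\chi(w_0)\in P$.

The algebra $k(\bb)[\bw]/\langle p_1,\ldots,p_m\rangle$ has dimension $\deg_Z\chi$, and $w_0$ takes that many distinct values on the zeros.
So $w_0$ generates this algebra.
Its quotient by $p_0$ is then the field $k(\bb)[Z]/\langle\phi\rangle$.
Thus $\mathfrak m=\langle p_0,\ldots,p_m\rangle$ is maximal in $k(\bb)[\bw]$.
It is contained in the proper ideal generated by $P\cap k[\bb,\bw]$, so the two ideals are equal.

Now fix a subfield $E\subset k$ and a basis $(\xi_\alpha)$ of $k$ over $E$ with $\xi_0=1$.
Suppose that $P$ is defined over $E$.
For $0\leqslant i\leqslant m$, the irreducible polynomial $p_i$ generates $P\cap k[\bb,w_i]$.
Its $\xi_0$-component lies in this ideal, has no larger degree, and shares the coefficient $1$ with $p_i$.
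So it equals $p_i$, and the coefficients of $p_i$ lie in $E$.

Conversely, suppose that $E$ contains all these coefficients, and let $q=\sum\xi_\alpha q_\alpha\in P$.
By~\eqref{eq:prolong}, there are a product $S$ of powers of the $S_i$ and polynomials $\bar q_\alpha\in E[\bb,\bw]$ with $Sq_\alpha\equiv\bar q_\alpha\pmod P$ for all $\alpha$.
Then $\sum\xi_\alpha\bar q_\alpha\in\mathfrak m$.
The $\xi_\alpha$ remain linearly independent over $E(\bb)$, and $\mathfrak m$ is defined over $E(\bb)$.
So each $\bar q_\alpha$ lies in $\mathfrak m\cap k[\bb,\bw]\subset P$.
Since $S\notin P$, each $q_\alpha$ lies in $P$.
Hence $P$ is defined over $E$.
\end{proof}

\subsection{Algorithm for assessing identifiability}

\begin{algo}[Identifiability]\label{alg:main}
The input is $\Sigma$, $\theta$, and $\varepsilon$ as in Theorem~\ref{thm:ident}.
\begin{enumerate}[label=\textbf{(Step~\arabic*)},leftmargin=*]
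\item Decide local ME-identifiability of $\theta$ by~\ref{I:local}, with error probability at most $\varepsilon/2$.
\item Compute $p_0,\ldots,p_m$ by Algorithms~\ref{alg:proj} and~\ref{alg:field}.
Let $F$ be the field generated over $\C$ by their coefficients.
\item Write each $p_i$ as $z_0+\sum_{j=1}^s\gamma_jz_j$ with $z_j\in\Q[\by^{(\infty)},\bu^{(\infty)}]$, $\gamma_j\in\Q(\bm\mu)$, and $s$ minimal.
Evaluate the Wronskian determinant of $z_1,\ldots,z_s$ at the origin on a random power series solution of $\Sigma$, suitably truncated and possibly reduced modulo a prime.
Set the flag to true if all these values are defined and nonzero.
\item If Step~1 answered yes, test whether $\theta\in F$ by Theorem~\ref{thm:main} with $p=1-\varepsilon/2$, and report ``globally'' or ``only locally'' accordingly.
Otherwise report ``not identifiable''.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:ident}]
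Parts 1 and 2 follow from Propositions~\ref{prop:proj} and~\ref{prop:field} and from~\ref{I:field}.
Part 3 follows by adding the error probabilities of Steps~1 and~4.

Suppose that the flag is true.
Then none of the Wronskian determinants lies in $I_\Sigma$.
Apply Cramer's rule to the equations $p_i\equiv p_i'\equiv\cdots\equiv p_i^{(s-1)}\equiv0\pmod{I_\Sigma}$.
It expresses each $\gamma_j$ rationally in $\by^{(\infty)},\bu^{(\infty)}$, so every element of $F$ is globally SE-identifiable.

Finally, let $\eta$ be locally ME-identifiable.
Then the input-output ideal of some replica contains a sum $\sum_j\eta^jG_j$, where the $G_j$ have complex coefficients and do not all lie in that ideal.
The replica has the same globally ME-identifiable functions as $\Sigma$, so its ideal is defined over $F$ by~\ref{I:field}.
If the powers of $\eta$ were linearly independent over $F$, the $G_j$ would be components of the sum and would all lie in the ideal.
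So $\eta$ is algebraic over $F$, and hence locally SE-identifiable.
\end{proof}

\end{document}
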